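\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\swc}{swc}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\title{The length at which the extension property fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite module alphabet with a noncyclic socle, we study the least code length at which the extension property fails for all symmetrized weight compositions and all weights. This length is computed exactly whenever the residue fields involved are larger than an absolute constant. Over the same fields, the minimum support of an eigenfunction for the least eigenvalue of a bilinear forms graph is found for every diameter.
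\end{abstract}

\maketitle

\section{Introduction}
By a theorem of MacWilliams \cite{macwilliams}, a linear map of a code over a finite field that preserves the Hamming weight is the restriction of a monomial map. For a finite module alphabet the same holds exactly when the alphabet is pseudo-injective and its socle is cyclic, see \cite{wood}.

Symmetrized weight compositions were treated by Goldberg \cite{goldberg} over fields, and by ElGarem, Megahed and Wood \cite{emw} over modules with a cyclic socle. After a partial converse by Assem \cite{assem}, Dyshko \cite{dyshko} proved that a noncyclic socle destroys the extension property for every symmetrized weight composition and every weight. His counterexample comes from a dimension count, which leaves its length undetermined.

The basic alphabets with a noncyclic socle are the modules $\M_{k\times\ell}(\Fq)$ over $\M_{k\times k}(\Fq)$ with $\ell>k$. For the Hamming weight, the shortest counterexample has length $\prod_{i=1}^k(1+q^i)$, see \cite{dyshko-geom}. For the finest composition, the one built on the trivial group, the least length is $q+1$ when $k=1$, see \cite{dyshko-vs}. We know of no earlier determination for any $k\geq2$. A closely related question asks for the minimum support of an eigenfunction for the least eigenvalue of a bilinear forms graph. Sotnikova \cite{sotnikova} answered it for diameter $2$ over prime fields and showed that the standard lower bound is not attained for larger diameter. The latter case is stated as open in \cite{survey}.

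In this paper we show that there is an absolute constant $q_0$ such that, for all $q\geq q_0$ and all $\ell>k\geq1$, the least length is
\begin{equation}\label{eq:formula}
n(k,q)=\begin{cases}
2^{(k-1)/2}\,(q+1)^{(k+1)/2}\,q^{(k^2-1)/2}, & k \text{ odd},\\[2pt]
2^{k/2}\,(q+1)^{k/2}\,(q^2-1)\,q^{(k^2-4)/2}, & k \text{ even}.
\end{cases}
\end{equation}
This exceeds the length for the Hamming weight by a factor that is exponential in $k$. Explicit codes of this length are given for every $q\geq3$. For an arbitrary finite ring and alphabet, the least length is the minimum of the numbers $n(k,q)$ over the noncyclic isotypic components of the socle, see Theorem~\ref{thm:main}. The eigenfunction problem is solved for $q\geq q_0$ in Corollary~\ref{cor:bil}. Some restriction on $q$ is necessary, since \eqref{eq:formula} is false for $q=2$, see Remark~\ref{rem:small}.

\section{Preliminaries}
Throughout, $R$ is a finite ring with identity and $A$ is a finite left $R$-module. A \emph{code} of length $n$ is a submodule $C\subseteq A^n$. For $G\leq\Aut_R(A)$, the \emph{symmetrized weight composition} $\swc_G(a)$ of $a\in A^n$ records how many coordinates of $a$ lie in each $G$-orbit. A map in $\Hom_R(C,A^n)$ that preserves it is an \emph{$\swc_G$-isometry}. A \emph{$G$-monomial map} permutes the coordinates and applies to each of them an automorphism that preserves every $G$-orbit. The extension property for $\swc_G$ \emph{fails at length $n$} if some $\swc_G$-isometry of a code of length $n$ does not extend to a $G$-monomial map.

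A \emph{weight} is a function $\omega:A\to\mathbb{C}$, extended to $A^n$ by summing over the coordinates. Failure for $\omega$ is defined in the same way, with $\omega$-preserving maps and with the group of automorphisms of $A$ that preserve $\omega$.

Write $R/\rad(R)\cong\prod_i\M_{r_i\times r_i}(\mathbb{F}_{q_i})$, let $T_i=\mathbb{F}_{q_i}^{r_i}$ be the simple modules, and let $\soc(A)\cong\bigoplus_i s_iT_i$. A module $\bigoplus_i t_iT_i$ is cyclic if and only if $t_i\leq r_i$ for all $i$, see \cite{wood}.

\vspace{1em}
\noindent\textbf{Subspaces and forms.}
Let $E$ be a finite-dimensional $\Fq$-space and $\Gr_d(E)$ the set of its $d$-dimensional subspaces. Subspaces of dimension $1,2,3,4$ are called \emph{points, lines, planes, solids}. We identify a subspace with its set of points and put $[m]=(q^m-1)/(q-1)$. A \emph{form} is a homogeneous polynomial, irreducibility is over $\Fq$, and $Z(F)$ is the set of points where $F$ vanishes. Random choices are uniform. We use four standard facts.
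\begin{itemize}
\item[(F1)] A nonzero form of degree $D<q$ vanishes on at most a fraction $D/q$ of the points. Two coprime forms of degree at most $D$ have at most $D^2q^{m-2}$ common zeros in $\Fq^m$, see \cite[Lemma 2.2]{cafure}.
\item[(F2)] A quadratic form on a space of dimension $m\geq3$ vanishes on at least $[m-2]$ points (Warning's theorem, see \cite[Chapter 6]{lidl}).
\item[(F3)] If $B$ is a set of points and $W\in\Gr_j(E)$ is random, the variance of $|B\cap W|$ is at most its mean. Indeed, the events $x\in W$ are negatively correlated.
\item[(F4)] Let $\mathcal W\subseteq\Gr_j(E)$ have density $\gamma$, where $j<m=\dim E$. For a random $W\in\Gr_{j+1}(E)$, the fraction of hyperplanes of $W$ that lie in $\mathcal W$ has mean $\gamma$ and variance at most $1/q$. Indeed, by \cite[Theorem 9.3.3]{bcn}, the squared second singular value of the normalized incidence matrix is $q[j][m-j-1]/([j+1][m-j])\leq1/q$.
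\end{itemize}

\vspace{1em}
\noindent\textbf{Hyperbolic quadrics.}
Let $Q$ be a quadratic form on $E$. We write $b$ for its polar form, $\perp$ for orthogonality, $V=E^\perp$ for the radical, and a bar for images in $\bar E=E/V$. Call $Q$ \emph{hyperbolic of index $e\geq1$} if $Q$ vanishes on $V$, $\dim\bar E=2e$, and $\bar E$ has totally singular subspaces of dimension $e$, called \emph{generators}. Such a form is irreducible exactly when $e\geq2$.

The space $\bar E$ then has $[e](1+q^{e-1})$ singular points and $\prod_{i=0}^{e-1}(1+q^i)$ generators, and each totally singular subspace lies in a generator. The generators fall into two classes, and a totally singular subspace of dimension $e-1$ lies in exactly one generator of each class, see \cite[Chapter 11]{taylor}. Let $\eps_Q:\Gr_e(\bar E)\to\mathbb{R}$ be $1$ on one class, $-1$ on the other, and $0$ elsewhere. A \emph{lifted generator} is a subspace of $E$ that is mapped isomorphically onto a generator.

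\section{Extension criterion}
A \emph{$d$-trade} in $E$ is a nonzero function $\eta:\Gr_d(E)\to\mathbb{R}$ such that
\begin{equation}\label{eq:trade}
\sum_{U\supset H}\eta(U)=0\qquad\text{for all }H\in\Gr_{d-1}(E).
\end{equation}
For $d=0$ the condition is empty. Trades are also known as null designs, see \cite{cho,kmp}. Let $S(\eta)$ be the support of $\eta$, whose elements we call \emph{members}, and let $P(\eta)$ be the set of points that lie on members. The \emph{volume} of $\eta$ is $\frac12\sum_U|\eta(U)|$. For $d\geq1$ the values of $\eta$ sum to zero.

A trade is \emph{affine} if its members have a common complement $X$. If $E=W\oplus X$, the complements of $X$ are the graphs of linear maps $W\to X$. So an affine trade is a nonzero function on $\Hom(W,X)$ whose sum over the maps with a prescribed restriction to a hyperplane of $W$ is always zero.

Let $N_d=N_d(q)$ be the least number of members of an affine $d$-trade. Let $n(k,q)$ be the least volume of an integer-valued affine $(k+1)$-trade. Clearly $2n(k,q)\geq N_{k+1}$.

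\begin{lemma}\label{lem:basic}
Let $\eta$ be a $d$-trade in $E$.
\begin{itemize}
\item[(a)] If $T$ lies in a member, the \emph{link} $\eta_T(U/T)=\eta(U)$ is a $(d-\dim T)$-trade in $E/T$. It is affine if $\eta$ is.
\item[(b)] We have $\dim E\geq2d$, with equality if and only if $\sum_{U\subset Y}\eta(U)=0$ for all $Y\in\Gr_{d+1}(E)$. In that case the \emph{dual} of $\eta$, obtained by passing to annihilators, is a $d$-trade in $E^*$. It is affine if $\eta$ is.
\item[(c)] For a point $a\notin P(\eta)$, the \emph{projection} $\eta^a(Y/a)=\sum_{U\subset Y}\eta(U)$ satisfies \eqref{eq:trade} in $E/a$.
\item[(d)] The minima $N_d$ and $n(d-1,q)$ are attained in dimension $2d$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is immediate. Two distinct $d$-spaces lie in a common $(d+1)$-space exactly when they contain a common $(d-1)$-space. Hence
\[
\sum_Y\Big(\sum_{U\subset Y}\eta(U)\Big)^2-\sum_H\Big(\sum_{U\supset H}\eta(U)\Big)^2=\big([\dim E-d]-[d]\big)\sum_U\eta(U)^2,
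\]
which gives (b). For a $d$-space $K\supset a$, the sum of $\eta^a(Y/a)$ over $Y\supset K$ equals the sum of the left sides of \eqref{eq:trade} over the hyperplanes $H$ of $K$ that miss $a$. This gives (c).

Finally, let $\eta$ be affine with complement $X$, and let $\dim E>2d$. By (b), some $Y$ has a nonzero sum. Then $a=Y\cap X$ is a point outside $P(\eta)$, and $\eta^a$ is an affine trade with complement $X/a$. Projection keeps integrality and increases neither the support nor the volume, so (d) follows.
\end{proof}

For an alphabet with a noncyclic socle put
\[
n(A)=\min\{n(r_i,q_i)\mid s_i>r_i\}.
\]
The use of kernels with a common complement in part (a) below goes back to \cite{dyshko}.

\begin{proposition}\label{prop:criterion}
Let $\soc(A)$ be noncyclic.
\begin{itemize}
\item[(a)] If $n\geq n(A)$, some code of length $n$ has an $\swc_{\{1\}}$-isometry that does not extend to an $\Aut_R(A)$-monomial map.
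\item[(b)] If $n<n(A)$, every $\swc_{\{1\}}$-isometry of a code of length $n$ extends to a permutation of the coordinates.
\end{itemize}
\end{proposition}
\begin{proof}
We identify $tT_i$ with $T_i\otimes\mathbb{F}_{q_i}^t$, so that $\Hom_R(tT_i,sT_i)=\Hom(\mathbb{F}_{q_i}^t,\mathbb{F}_{q_i}^s)$.

(a) Let $i$ attain the minimum, and put $d=r_i+1$ and $A_0=dT_i\subseteq A$. By Lemma~\ref{lem:basic}(d), there is an integer-valued affine trade of volume $m=n(A)$ on $\Hom_R(A_0,A_0)$. List its positive members as $\alpha_1,\dots,\alpha_m$ and its negative members as $\beta_1,\dots,\beta_m$, with multiplicities. An element $x\in A_0$ is an $r_i\times d$ matrix, so it lies in $T_i\otimes H$ for a hyperplane $H$. Therefore the multisets $\{\alpha_jx\}$ and $\{\beta_jx\}$ coincide.

Define $\lambda,\mu:A_0\oplus A_0\to A^n$ by
\[
\lambda_j(x,y)=y-\alpha_jx,\qquad \mu_j(x,y)=y-\beta_jx\qquad(j\leq m),
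\]
and $\lambda_j=\mu_j=0$ for $j>m$. Each $\mu(w)$ is a rearrangement of $\lambda(w)$. So $\lambda(w)\mapsto\mu(w)$ is a well-defined $\swc_{\{1\}}$-isometry of the image of $\lambda$. A monomial extension would give $\Ker\mu_1=\Ker\lambda_j$ for some $j$. This is impossible, because $\Ker\mu_1$ is the graph of $\beta_1$, and $\beta_1$ is none of the $\alpha_j$.

(b) Let $f$ be an $\swc_{\{1\}}$-isometry of $C\subseteq A^n$ that does not extend to a permutation. Let $\lambda_j,\mu_j\in\Hom_R(C,A)$ be the coordinates of the inclusion and of $f$. For a submodule $W\subseteq C$ and $\phi\in\Hom_R(W,A)$ put
\[
\eta_W(\phi)=|\{j:\lambda_j|_W=\phi\}|-|\{j:\mu_j|_W=\phi\}|.
\]
Then $\eta_C\neq0$, while $\eta_W=0$ for cyclic $W$. Take a minimal $W$ with $\eta_W\neq0$, and fix $\phi$ with $\eta_W(\phi)\neq0$. By Nakayama's lemma $W/\rad(R)W$ is not cyclic. So $W$ has a quotient $W/W_0\cong tT_i$ with $t>r_i$.

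Define $\eta(\psi)=\eta_W(\phi+\psi)$ for $\psi\in\Hom_R(W/W_0,A)=\Hom(\mathbb{F}_{q_i}^t,\mathbb{F}_{q_i}^{s_i})$. The sum of $\eta$ over the maps with a prescribed restriction to a hyperplane $H$ is a value of $\eta_{W'}$, where $W'\subsetneq W$ is the preimage of $T_i\otimes H$. By minimality this sum is zero. Thus $\eta$ is an integer-valued affine $t$-trade of volume at most $n$. Lemma~\ref{lem:basic}(b) gives $s_i\geq t>r_i$, and a link of $\eta$ gives $n\geq n(r_i,q_i)\geq n(A)$.
\end{proof}

\section{Matrix module alphabet}
By Proposition~\ref{prop:criterion}, it remains to compute $n(k,q)$, which is the least length for $\M_{k\times\ell}(\Fq)$ whenever $\ell>k$. Put $\beta=2+2/q$ and
\[
\nu_d=q^{\binom d2}\cdot\begin{cases}
\beta^{d/2}, & d\text{ even},\\
2, & d=1,\\
2(1-q^{-2})\beta^{(d-1)/2}, & d\geq3\text{ odd}.
\end{cases}
\]
The right side of \eqref{eq:formula} is $\nu_{k+1}/2$. For $q\geq3$ we have $4(1-q^{-2})^2\geq\beta$, and hence
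\begin{equation}\label{eq:nu}
\nu_{d_1+d_2}\leq q^{d_1d_2}\nu_{d_1}\nu_{d_2},\qquad\qquad
\nu_d\leq\tfrac{q}{q-1}\,q^{d-1}\nu_{d-1}\ \text{ for even }d\geq2.
\end{equation}
The first inequality is an equality when $d_1=2$ and $d_2\neq1$, for every $q$.

Let $V\subseteq E$ have dimension $2d_1$, let $\xi$ be a $d_1$-trade in $V$, and let $\zeta$ be a $d_2$-trade in $\bar E=E/V$. For $U\in\Gr_{d_1+d_2}(E)$ put
\[
(\xi*\zeta)(U)=\xi(U\cap V)\,\zeta(\bar U)\quad\text{if }\dim(U\cap V)=d_1,
\]
and $(\xi*\zeta)(U)=0$ otherwise. This is the join construction of \cite{bkkl}.

\begin{lemma}\label{lem:join}
The function $\xi*\zeta$ is a trade with $q^{d_1d_2}|S(\xi)||S(\zeta)|$ members. It is affine if $\xi$ and $\zeta$ are.
\end{lemma}
\begin{proof}
Each pair $(U\cap V,\bar U)$ comes from $q^{d_1d_2}$ subspaces $U$. Let $H$ be a hyperplane of a member. If $\dim(H\cap V)=d_1-1$, the sum \eqref{eq:trade} is $\zeta(\bar H)$ times the corresponding sum for $\xi$ at $H\cap V$. If $\dim(H\cap V)=d_1$, it is $q^{d_1}\xi(H\cap V)$ times the sum for $\zeta$ at $\bar H$. Both vanish. Given common complements $X_1$ for $\xi$ and $X_2$ for $\zeta$, any $X$ with $X\cap V=X_1$ and $\bar X=X_2$ is a common complement for $\xi*\zeta$.
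\end{proof}

For a hyperbolic form $Q$, the function $\eps_Q$ is a trade in $\bar E$. This example is due to James \cite{james}, and it has minimum support among all trades, see \cite{cho,kmp}. By (F2), it is affine only if the index is at most $2$. The affine $2$-trade below is the one behind the examples in \cite{dyshko-vs,sotnikova}.

\begin{proposition}\label{prop:upper}
For $q\geq3$ and every $d\geq1$ there is an affine $d$-trade with values $0,\pm1$ and $\nu_d$ members. For $q=2$ there is one with at most $\frac{10}9\nu_d$ members.
\end{proposition}
\begin{proof}
For $d=1$ take the difference of two points of a line. For $d=2$ take $\eps_Q$ on a solid, with a line $X$ that has no singular point. It has $2(q+1)=\nu_2$ members.

For $d=3$ let $Q$ be hyperbolic of index $3$ on a space of dimension $6$. Choose a singular vector $u\neq0$, and let $X\subset u^\perp$ be spanned by $u$ and a line without singular points. Then $\langle u\rangle$ is the only singular point of $X$. For $q\geq3$ choose a singular vector $w$ with $b(u,w)\notin\{0,-1\}$. The automorphism $\tau(z)=z+b(z,w)u$ preserves $X$ and satisfies
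\[
Q(\tau z)=Q(z)+b(z,w)\,b(z,u).
\]
So for a generator $U$, the space $\tau U$ is a generator exactly when $U$ lies in $u^\perp$ or $w^\perp$, that is, when $U$ contains $u$ or $w$. In that case $\tau U=U$. The members of $\eps_Q-\eps_Q\circ\tau^{-1}$ are therefore the generators that contain neither $u$ nor $w$, together with their images. All of them miss $X$. Each singular point lies on $2(q+1)$ generators, so the number of members is
\[
2\big(2(q+1)(q^2+1)-4(q+1)\big)=\nu_3.
\]
For $q=2$ take a singular $w\in u^\perp\setminus\langle u\rangle$. Two generators now contain both $u$ and $w$, and we get $2(30-10)=40=\frac{10}9\nu_3$ members.

For $d\geq4$, join the $2$-trade with the $(d-2)$-trade.
\end{proof}

The next lemma describes all trades that lie on a quadric.

\begin{lemma}\label{lem:quadric}
Let $\eta$ be a $d$-trade in a space $E$ of dimension $2d\geq2$, and let $P(\eta)\subseteq Z(Q)$ for a quadratic form $Q\neq0$. Then $Q$ is hyperbolic of some index $e$, and $\eta=\xi*\eps_Q$ for a $(d-e)$-trade $\xi$ in the radical $V$.
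\end{lemma}
\begin{proof}
Let $U$ be a member. If $x\in U^\perp$ were nonsingular, $U$ would be the only member in $U+\langle x\rangle$, contrary to Lemma~\ref{lem:basic}(b). So $U^\perp$ is totally singular. Hence $Q$ vanishes on $V$ and $\bar U=\bar U^\perp$. Thus $Q$ is hyperbolic and $\bar U$ is a generator.

Call a $d$-space \emph{admissible} if its image in $\bar E$ is a generator. Let $U$ be admissible and let $x\notin U+V$ be singular. Then $U'=(U\cap x^\perp)+\langle x\rangle$ is admissible, $U'\cap V=U\cap V$, and $\bar U'$ and $\bar U$ lie in different classes. The zeros of $Q$ in $U+\langle x\rangle$ form the set $U\cup U'$, so $\eta(U')=-\eta(U)$. The move $U\mapsto U'$ therefore preserves $\eta(U)\eps_Q(\bar U)$.

Any two distinct admissible spaces $U,U''$ with $U\cap V=U''\cap V$ are connected by moves. Indeed, if $\bar U\neq\bar U''$, a move with $x\in U''$ enlarges $U\cap U''$. If $\bar U=\bar U''$, take a hyperplane $H\supseteq U\cap U''$ of $U$ and move towards the other generator through $\bar H$. This keeps $H$ and leads to the previous case.

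So $\eta=\xi*\eps_Q$ for some function $\xi$. Up to sign, $\xi$ is the link of $\eta$ at a lifted generator, and hence it is a trade.
\end{proof}

The following properties of such a trade $\xi*\eps_Q$ are clear from the definition.
\begin{itemize}
\item[(Q1)] Every totally singular subspace that meets $V$ trivially lies in a lifted generator $T$. The members that contain $T$ are the spaces $T\oplus U_1$ with $U_1\in S(\xi)$.
\item[(Q2)] The set $Z(Q)\setminus V$ has $[e](1+q^{e-1})q^{2d-2e}\geq q^{2d-2}$ points. Each of them lies on the same positive number of members.
\end{itemize}

\section{Covering by quadrics}
In this section we classify the trades that cover few points. From now on, the constants in $O(\cdot)$ and $\gg$, and the meaning of ``$q$ is large'', \emph{never depend on a dimension}. They are absolute, except for parameters that a statement declares to be fixed. For a $d$-trade in a space of dimension $2d$ put
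\[
\kappa(\eta)=|P(\eta)|/q^{2d-2}.
\]

\begin{lemma}\label{lem:secants}
Let $\eta$ be a $d$-trade in $E$ with $d\geq1$, and let $U$ be a member. Call a line a \emph{secant} if it has at least two points in $P=P(\eta)$.
\begin{itemize}
\item[(a)] If $\dim E=2d$, then $|P|\geq(1+q^{d-1})[d]$.
\item[(b)] If $\dim E=2d+1$, a random point of $U$ lies on average on at least $q^{2d-2}$ secants.
\item[(c)] If $\dim E=2d+1$ and $q$ is large, at least $1/5$ of all planes contain a secant.
\end{itemize}
\end{lemma}
\begin{proof}
First let $\dim E=2d$. By Lemma~\ref{lem:basic}(b), each of the $[d]$ spaces $Y\supset U$ of dimension $d+1$ contains a member $U_Y\neq U$. The sets $U_Y\setminus U$ are disjoint, so their union $B$ has $[d]q^{d-1}$ points. This proves (a).

Call a line \emph{tangent at $x$} if it meets $P$ only in $x$. A tangent at $x\in U$ spans some $Y$ with $U$ and meets $U_Y$, so $x\in U\cap U_Y$. Hence at most $[d][d-1]q^{d-1}$ lines are tangent at points of $U$. A point of $U$ thus lies on average on at least $[2d-1]-[d-1]q^{d-1}\geq q^{2d-2}$ secants.

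A random line has on average at least one point in $B$. By (F3), it meets $B$ with probability at least $1/2$. The bound on tangents, applied to each $U_Y$, shows that only $O(q^{4d-5})$ lines are tangent at points of $B$. There are at least $q^{4d-4}$ lines, so a fraction at least $1/2-O(1/q)$ of them are secants.

Now let $\dim E=2d+1$. Call a point $a$ \emph{good} if $a\notin P$ and $U$ is the only member in $U+a$. If a $(d+1)$-space $Y\supset U$ contains a second member, at least $1/q$ of the points of $Y\setminus U$ lie in $P$. So at most $q|P|$ points are not good. For a good point $a$, the projection $\eta^a$ is a trade in dimension $2d$. It has the image of $U$ as a member, and $P(\eta^a)$ lies in the image of $P$.

If a good point exists, (b) follows by lifting the secants of $\eta^a$. Otherwise $|P|>q^{2d-1}$, and every point of $P$ lies on at least $q^{2d-2}$ secants.

For (c), choose a random plane as a random point $a$ followed by a random line of $E/a$. If at least half of the points are good, the plane contains a secant with probability at least $1/4-O(1/q)$. Otherwise $P$ has density at least $1/(2q)$. Then a random plane has on average at least $q/2$ points in $P$, and (c) follows from (F3).
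\end{proof}

The next proof is a version of Wolff's hairbrush argument \cite{wolff}.

\begin{lemma}\label{lem:outside}
Let $\eta$ be a $d$-trade in dimension $2d\geq4$. Let $\Phi$ be a form of degree $D\leq q/10$ with $P(\eta)\not\subseteq Z(\Phi)$. Then
\[
|P(\eta)\setminus Z(\Phi)|\geq\Big(\frac12-\frac{3D}{2q}\Big)q^{2d-2}.
\]
\end{lemma}
\begin{proof}
Take a member $U\not\subseteq Z(\Phi)$. For a line $L\subseteq U$ and a plane $\Pi\supset L$, let $m(L,\Pi)$ be the number of points of $L\setminus Z(\Phi)$ that lie on another line of $\Pi$ contained in $P(\eta)$. Apply Lemma~\ref{lem:secants}(b) to the links $\eta_p$ with $p\in U\setminus Z(\Phi)$, and average over the pairs $p\in L\subseteq U$. By (F1), some $L$ satisfies
\[
\sum_{\Pi\supset L}m(L,\Pi)\geq(q+1)(1-D/q)\,q^{2d-4}\geq(q-D)q^{2d-4}.
\]
In a given $\Pi$ we obtain $m=m(L,\Pi)\leq q+1$ distinct lines, each with at least $q-D$ points outside $L\cup Z(\Phi)$. Together they cover at least $m(q-D)-\binom m2\geq m(q/2-D)$ such points. The planes through $L$ are disjoint outside $L$, so summing over $\Pi$ gives the claim.
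\end{proof}

We next find a quadric inside a solid. The use of three skew lines is familiar from incidence geometry, see for example \cite{guth-katz}.

\begin{lemma}\label{lem:solid}
Let $q$ be large, and let $B$ be a set of at most $8q^2$ points of a solid. Let $\mathcal L$ be a set of lines, each with at least $q/2$ points in $B$. Suppose that at least $q^2/40$ points of $B$ lie on two or more lines of $\mathcal L$. Then an irreducible form of degree $1$ or $2$ vanishes on $\gg q^2$ points of $B$.
\end{lemma}
\begin{proof}
Let $0<\delta\leq1/4$ be an absolute constant, chosen below. Any $m\leq\delta q+1$ lines of $\mathcal L$ cover at least $m(q/2-1)-\binom m2\geq mq/4$ points of $B$, even after one point is deleted from each line. So we are done if some plane contains at least $\delta q$ lines of $\mathcal L$. Assume that no plane does.

Group the lines that meet a given $L\in\mathcal L$ by the planes they span with $L$. The same estimate shows that there are at most $32q$ of them. If $h(x)$ is the number of lines of $\mathcal L$ through $x\in B$, then $\sum h(x)\geq|\mathcal L|q/2$ and $\sum h(x)^2\leq34q|\mathcal L|$. By the Cauchy--Schwarz inequality, $|\mathcal L|\leq1100q$.

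For each $x$ with $h(x)\geq2$, join one pair of lines through $x$ by an edge. The resulting graph on $\mathcal L$ has at least $q^2/40$ edges and degrees at most $q+1$. So $\gg q$ vertices have degree at least $cq$, where $c\in(0,1]$ is absolute and independent of $\delta$. Put $\delta=c/4$.

The neighbours of such a vertex $L$ meet $L$ in distinct points. Two of them can therefore meet only if they are coplanar with $L$. Hence $L$ has $\gg q^3$ triples of pairwise skew neighbours. There are $O(q^3)$ triples of lines in all, so some three pairwise skew lines have $\gg q$ common transversals in $\mathcal L$.

Vanishing on the three lines imposes nine linear conditions on the ten coefficients of a quadratic form. A nonzero solution is irreducible, since two planes cannot contain three pairwise skew lines. It vanishes on every transversal. The transversals are pairwise disjoint, so they cover $\gg q^2$ points of $B$.
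\end{proof}

To pass from solids to the whole space we glue hyperplanes, following the idea of the low degree test of Raz and Safra \cite{raz-safra}. Fix $t\in\{1,2\}$ and a set of points $B$. For a subspace $W$ and a set of points $B'$ put
\[
\sigma_W(B')=q\,|B'\cap W|/[\dim W].
\]
Call $W$ \emph{$\theta$-rich} if $\sigma_W(B\cap Z(F))\geq\theta$ for some irreducible form $F$ of degree $t$ on $W$.

\begin{lemma}\label{lem:glue}
Fix $K,\gamma,\epsilon>0$, and let $q$ be large. Let $\dim W=j+1\geq5$, $\sigma_W(B)\leq K$ and $\theta\geq\epsilon$. If at least a fraction $\gamma$ of the hyperplanes of $W$ are $\theta$-rich, then $W$ is $(\theta-O(q^{1-j/2}))$-rich.
\end{lemma}
\begin{proof}
First note that an irreducible form of degree $t$ on a space of dimension $j\geq4$ stays irreducible on all but a fraction $O(1/q)$ of the hyperplanes. This is clear for $t=1$, so let $t=2$. If the radical contains a singular point, every hyperplane that misses this point will do. Otherwise totally singular subspaces have dimension at most $j/2$, while a bad hyperplane contains one of dimension $j-2$. Then $j=4$, and the quadric contains at most $2(q+1)$ lines, each lying in $q+1$ planes. This proves the claim.

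We may assume $B\subseteq W$. For each $\theta$-rich hyperplane $\pi$ choose a form $F_\pi$ as in the definition, and put $B_\pi=B\cap Z(F_\pi)\subseteq\pi$. For the other hyperplanes put $B_\pi=\emptyset$. Call distinct rich hyperplanes $\pi,\pi'$ \emph{compatible} if $F_\pi$ and $F_{\pi'}$ are irreducible and proportional on $\pi\cap\pi'$.

\emph{Step 1: a fraction $\gg1$ of all pairs are compatible.} For independent random $\pi,\pi'$,
\[
\Ex|B_\pi\cap B_{\pi'}|=\sum_{x\in B}\Pr(x\in B_\pi)^2\geq\frac{(\Ex|B_\pi|)^2}{|B|}\gg q^{j-3}.
\]
Given $\pi$, at most $q+1$ hyperplanes $\pi'$ are equal to $\pi$ or make $F_\pi$ vanish on $\pi\cap\pi'$. These pairs contribute $O(1/q)$ to the mean. Every other pair has $|B_\pi\cap B_{\pi'}|=O(q^{j-3})$. The pairs with a reducible restriction form a fraction $O(1/q)$. The pairs with irreducible, nonproportional restrictions have $|B_\pi\cap B_{\pi'}|=O(q^{j-4})$ by (F1). So the compatible pairs contribute $\gg q^{j-3}$, as required.

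\emph{Step 2: a pencil.} By convexity, a fraction $\gg1$ of the triples $(\pi,\pi_1,\pi_2)$ have $\pi$ compatible with both $\pi_1$ and $\pi_2$. Discard the triples in which $\pi_2\supseteq\pi\cap\pi_1$ or $F_\pi$ vanishes on $\pi\cap\pi_1\cap\pi_2$. Given $\pi$ and $\pi_1$, each of these conditions forces $\pi_2$ to contain a fixed subspace of dimension at least $j-2\geq2$. So only a fraction $O(q^{-2})$ is lost. We can therefore fix $\pi_1\neq\pi_2$ such that the hyperplanes $\pi$ in the remaining triples form a family $\mathcal H$ of density $\gg1$.

Put $M=\pi_1\cap\pi_2$. For $\pi\in\mathcal H$, the forms $F_{\pi_1}$ and $F_{\pi_2}$ are nonzero and proportional on the hyperplane $\pi\cap M$ of $M$. Suppose that they are linearly independent on $M$. Then $\pi\cap M$ is a component of one of the $q+1$ forms of their pencil. This leaves at most $2(q+1)$ choices for $\pi\cap M$ and $O(q^3)$ choices for $\pi$, whereas $|\mathcal H|\gg q^4$. So after scaling the two forms agree on $M$, and they extend to a form $F$ of degree $t$ on $W$.

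Write $\pi_i=\Ker\ell_i$. Put $F_\alpha=F+\alpha\ell_1\ell_2$ for $\alpha\in\Fq$ if $t=2$; if $t=1$, use only $F_0=F$. For $\pi\in\mathcal H$, scale $F_\pi$ to agree with $F$ on $\pi\cap M$. It then agrees with $F$ on the distinct hyperplanes $\pi\cap\pi_1$ and $\pi\cap\pi_2$ of $\pi$. Hence $F_\pi$ is the restriction of some $F_\alpha$, and this $F_\alpha$ is irreducible.

\emph{Step 3: sampling.} The sets $(B\cap Z(F_\alpha))\setminus(\pi_1\cup\pi_2)$ and the set $B\cap Z(F)\cap(\pi_1\cup\pi_2)$ are pairwise disjoint. By (F3), for a random hyperplane $\pi$ the variances of their $\sigma_\pi$-values sum to at most $Kq^{2-j}$. So there is $\pi\in\mathcal H$ for which $\sigma_\pi$ and $\sigma_W$ differ by $O(q^{1-j/2})$ on all these sets at once. Each $B\cap Z(F_\alpha)$ is a union of two of them. The form $F_\alpha$ that restricts to $F_\pi$ has the required property.
\end{proof}

\begin{lemma}\label{lem:lift}
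Fix $K,\gamma,\epsilon>0$, and let $q$ be large. If $\dim E\geq4$, $\sigma_E(B)\leq K$, and at least a fraction $\gamma$ of the solids are $\epsilon$-rich, then $E$ is $\epsilon/2$-rich.
\end{lemma}
\begin{proof}
Assume $\gamma\leq1/2$. Let $c$ be the implied constant of Lemma~\ref{lem:glue} for the parameters $2K,\gamma/2,\epsilon/2$. Put $\theta_4=\epsilon$ and $\theta_{j+1}=\theta_j-cq^{1-j/2}$. Since $\sum_{j\geq4}q^{1-j/2}=O(1/q)$, all $\theta_j$ are at least $\epsilon/2$.

Suppose that at least a fraction $\gamma$ of the $j$-spaces are $\theta_j$-rich, where $4\leq j<\dim E$. By (F3) and (F4), a fraction $1-O(1/q)\geq\gamma$ of the $(j+1)$-spaces $W$ have $\sigma_W(B)\leq2K$ and have at least a fraction $\gamma/2$ of their hyperplanes $\theta_j$-rich. These spaces are $\theta_{j+1}$-rich by Lemma~\ref{lem:glue}. Induction up to $\dim E$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
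Let $q$ be large, and let $\eta$ be a $d$-trade in dimension $2d\geq4$ with $\kappa(\eta)\leq9/4$. Then $P(\eta)$ is covered by the zero sets of at most four irreducible forms of degree $1$ or $2$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a form of degree at most $q/10$ such that $B=P(\eta)\setminus Z(\Phi)$ is not empty. Then $|B|\geq q^{2d-2}/3$ by Lemma~\ref{lem:outside}. Every line that lies in $P(\eta)$ and meets $B$ has at least $q/2$ points in $B$.

For a random solid $\Sigma$, let $z=|B\cap\Sigma|$. Let $z'\leq z$ be the number of points of $B\cap\Sigma$ that lie on two such lines inside $\Sigma$. The mean $m=\Ex z$ lies between $q^2/4$ and $4q^2$. Lemma~\ref{lem:secants}(c), applied to the links at the points of $B$, gives $\Ex z'\geq m/5$. By (F3), $\Ex z^2\leq2m^2$ and $\Pr(z>2m)\leq1/m$. The Cauchy--Schwarz inequality gives $\Pr(z'\geq m/10)\geq1/200$.

Thus Lemma~\ref{lem:solid} applies to at least $1/300$ of the solids, and it gives the same degree $t$ for at least half of these. By Lemma~\ref{lem:lift}, an irreducible form of degree $t$ vanishes on at least $cq^{2d-2}$ points of $B$, where $c>0$ is absolute.

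Start with $\Phi=1$ and repeatedly multiply $\Phi$ by the form just found. After at most $3/c$ steps $P(\eta)$ is covered, and the degree of $\Phi$ stays below $q/10$ throughout. Now discard redundant factors. By Lemma~\ref{lem:outside}, each remaining factor vanishes on at least $(1/2-O(1/q))q^{2d-2}$ points of $P(\eta)$ where the others do not. So at most four remain.
\end{proof}

\begin{lemma}\label{lem:hyperplanes}
Let $q$ be large, and let $\eta$ be a $d$-trade in dimension $2d\geq4$. If at most four hyperplanes cover $P(\eta)$, then $\kappa(\eta)\geq3/2-O(1/q)$.
\end{lemma}
\begin{proof}
If two hyperplanes suffice, Lemma~\ref{lem:quadric} and (Q2) with $e=1$ give $\kappa(\eta)\geq2$. Otherwise an irredundant cover has at least three hyperplanes. By Lemma~\ref{lem:outside}, each of them contains $(1/2-O(1/q))q^{2d-2}$ points of $P(\eta)$ that lie on no other.
\end{proof}

\begin{lemma}\label{lem:split}
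Let $q$ be large, and let $\eta$ be a $d$-trade in a space $E$ of dimension $2d\geq4$. Let $Q$ be an irreducible quadratic form, and let $\Phi$ be a form of degree at most $6$ that is coprime to $Q$. Suppose that $P(\eta)\subseteq Z(Q\Phi)$ and $P(\eta)\not\subseteq Z(\Phi)$. Then $Q$ is hyperbolic and $\eta=\xi*\eps_Q+\eta'$, where $\xi$ is a trade in the radical of $Q$ and $P(\eta')\subseteq Z(\Phi)$. If $\eta'\neq0$, then
\[
\kappa(\eta)\geq1+\kappa(\eta')-O(1/q).
\]
\end{lemma}
\begin{proof}
Let $V$ be the radical of $Q$, and put $\Omega=Z(Q)\setminus(V\cup Z(\Phi))$. Since $Q$ is irreducible, $V\cap Z(Q)$ is a subspace of codimension at least $2$. By Lemma~\ref{lem:outside}, there is a point $p\in\Omega\cap P(\eta)$.

Let $y\in\Omega\cap P(\eta)$. By (F1), $Q$ vanishes on every member through $y$. So $\eta_y$ is a $(d-1)$-trade in the space $y^\perp/y$ of dimension $2d-2$, and it lies on the quadric induced by $Q$. The induced form is nonzero because $Q$ is irreducible, and its radical is $(V+y)/y$. Lemma~\ref{lem:quadric} shows that this form is hyperbolic, and hence so is $Q$. It also gives a trade $\xi_y$ in $V$ such that
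\[
\eta(U)=(\xi_y*\eps_Q)(U)\qquad\text{for all }U\supset y.
\]
The same identity holds with $\xi_y=0$ for $y\in\Omega\setminus P(\eta)$.

Call $y,y'\in\Omega$ \emph{adjacent} if $y\perp y'$ and $\bar y\neq\bar y'$. Adjacent points lie in a common lifted generator $T$. Evaluating $\eta$ on the spaces $T\oplus U_1$ with $U_1\subseteq V$ gives $\xi_y=\xi_{y'}$.

Choose a line $L$ through $p$ inside a lifted generator. At most six of its points lie in $Z(\Phi)$. If $y\in\Omega$ is orthogonal neither to $p$ nor to any of these points, then $y^\perp\cap L$ is a point of $\Omega$ adjacent to both $p$ and $y$. By (F1), it follows that $\xi_y=\xi_p$ for all but $O(q^{2d-3})$ points $y\in\Omega$. So $\eta'=\eta-\xi_p*\eps_Q$ covers only $O(q^{2d-3})$ points outside $Z(\Phi)$. By Lemma~\ref{lem:outside}, it covers none.

Finally, a point covered by exactly one of the two summands is covered by $\eta$. The last claim follows from (Q2) and $|Z(Q)\cap Z(\Phi)|=O(q^{2d-3})$.
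\end{proof}

\begin{proposition}\label{prop:structure}
Let $q$ be large, and let $\eta$ be a $d$-trade in dimension $2d\geq4$ with $\kappa(\eta)\leq9/4$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\eta=\xi*\eps_Q$ for an irreducible hyperbolic form $Q$.
\item[(ii)] $\eta=\xi_1*\eps_{Q_1}+\xi_2*\eps_{Q_2}$ for nonproportional irreducible hyperbolic forms $Q_1,Q_2$.
\item[(iii)] At most four hyperplanes cover $P(\eta)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take an irredundant cover from Lemma~\ref{lem:cover}. If all its forms are linear, (iii) holds. If it consists of one quadratic form, Lemma~\ref{lem:quadric} gives (i).

Otherwise Lemma~\ref{lem:split} gives $\eta=\xi_1*\eps_{Q_1}+\eta'$. Here $\eta'\neq0$ is covered by the other forms, and $\kappa(\eta')\leq5/4+O(1/q)$. Take an irredundant cover of $P(\eta')$ among these forms. By Lemma~\ref{lem:hyperplanes}, it includes a quadratic form $Q_2$. If it included another form, Lemmas~\ref{lem:split} and~\ref{lem:secants}(a) would give $\kappa(\eta')\geq2-O(1/q)$. So $P(\eta')\subseteq Z(Q_2)$, and Lemma~\ref{lem:quadric} gives (ii).
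\end{proof}

\section{Main result}
We first determine the least support of an affine trade.

\begin{theorem}\label{thm:support}
There is an absolute constant $q_0$ such that $N_d(q)=\nu_d$ for every $d\geq0$ and every prime power $q\geq q_0$.
\end{theorem}
\begin{proof}
We have $N_0=1$ and $N_1=2$, and $N_d\leq\nu_d$ by Proposition~\ref{prop:upper}. Let $d\geq2$, and assume the theorem for all smaller values. Let $\zeta$ be an affine $j$-trade in dimension $2j$, where $1\leq j\leq d$. Each point of $P(\zeta)$ lies on at least $\nu_{j-1}$ members, by Lemma~\ref{lem:basic}(a). Double counting gives
\begin{equation}\label{eq:count}
\kappa(\zeta)\leq\big(1+O(1/q)\big)\frac{|S(\zeta)|}{q^{j-1}\nu_{j-1}}.
\end{equation}

Let $\eta$ be an affine $d$-trade with $N_d$ members in a space $E$ of dimension $2d$, and let $X$ be a common complement of its members. By \eqref{eq:nu} and \eqref{eq:count}, $\kappa(\eta)\leq2+O(1/q)$, and $\kappa(\eta)\leq1+O(1/q)$ if $d$ is even. So Proposition~\ref{prop:structure} applies. We show that $|S(\eta)|\geq\nu_d$.

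We begin with an observation common to (i) and (ii). Consider a summand $\xi*\eps_Q$, of index $e\geq2$ and with radical $V$. Choose a lifted generator $T$, in case (ii) one that does not lie on the other quadric. The link $\eta_T$ is an affine $(d-e)$-trade with $|S(\xi)|$ members, so $|S(\xi)|\geq\nu_{d-e}$. Hence
\begin{equation}\label{eq:summand}
|S(\xi*\eps_Q)|\geq\nu_{d-e}\,q^{e(d-e)}\prod_{i=0}^{e-1}(1+q^i).
\end{equation}
For $e=2$ the right side is at least $\nu_d$, by \eqref{eq:nu}. A member of $\eta$ through $T$ is a complement of $X$ and maps onto a generator. Therefore $\dim\bar X\geq e$ in $E/V$.

\emph{Case (i).} The space $X$ misses $P(\eta)\supseteq Z(Q)\setminus V$, so $\bar X$ has no singular point. By (F2), $e\leq\dim\bar X\leq2$, and \eqref{eq:summand} finishes this case.

\emph{Case (ii).} Put $\eta_i=\xi_i*\eps_{Q_i}$, and let $e_i$ and $V_i$ be the index and the radical of $Q_i$.

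Suppose first that $e_1=2$. By (Q2) and (F1), only a fraction $O(1/q)$ of the members of $\eta_1$ lie in $Z(Q_2)$. So $\eta$ has at least $(1-O(1/q))\nu_d$ members inside $Z(Q_1)$. Moreover, $P(\eta)$ has at least $(1-O(1/q))q^{2d-2}$ points outside $Z(Q_1)$, each on at least $\nu_{d-1}$ members. These give at least
\[
(1-O(1/q))q^{d-1}\nu_{d-1}\geq(1/2-O(1/q))\nu_d
\]
further members. This contradicts $N_d\leq\nu_d$. By symmetry, $e_1,e_2\geq3$.

Work in $E/V_1$. By (F2), $\bar X$ has a singular point. Let $x\subseteq X$ be any point that maps onto one. A member of $\eta_1$ through $x$ is not a member of $\eta$, so it is a member of $\eta_2$. By (Q1), these members cover $(Z(Q_1)\cap x^\perp)\setminus(V_1+x)$. The restriction of $Q_1$ to $x^\perp$ is hyperbolic of index $e_1-1\geq2$, so it is irreducible, and this set has at least $q^{2d-3}$ points. By (F1), $Q_2$ is a multiple of $Q_1$ on $x^\perp$.

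Applying this to one such $x$ gives
\[
Q_2=cQ_1+\ell\ell'
\]
with nonzero linear forms $\ell,\ell'$. For every such $x$, the restriction of $\ell\ell'$ to $x^\perp$ is then a multiple of an irreducible form, so it is zero. Thus $x^\perp$ is $\Ker\ell$ or $\Ker\ell'$, and $\bar X$ has at most two singular points. By (F2), $\dim\bar X=3$, and so $e_1=3$. By symmetry $e_2=3$. Also, every common member of $\eta_1$ and $\eta_2$ lies in $\Ker\ell$ or in $\Ker\ell'$.

A hyperplane $\pi$ contains at most a fraction $1/(q^2+1)$ of the members of $\eta_i$. Indeed, if $V_i\subseteq\pi$, then $\pi/V_i$ is the orthogonal of a point, and it contains at most $2(q+1)$ of the $2(q+1)(q^2+1)$ generators. If $V_i\not\subseteq\pi$, then $\pi$ contains at most a fraction $q^{-3}$ of the spaces $U$ with prescribed $U\cap V_i$ and $\bar U$. By \eqref{eq:summand} and \eqref{eq:nu},
\[
|S(\eta)|\geq2\Big(1-\frac2{q^2+1}\Big)\nu_{d-3}\,q^{3(d-3)}\cdot2(q+1)(q^2+1)=q^{3(d-3)}\nu_3\nu_{d-3}\geq\nu_d.
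\]

\emph{Case (iii).} The dual of $\eta$ is also an affine trade with $N_d$ members. By the previous cases, we may assume that it satisfies (iii) as well. By (F1), a subspace covered by four hyperplanes lies in one of them. So every member of $\eta$ lies in one of four hyperplanes $\pi_i$ and contains one of four points $a_i$.

By Lemma~\ref{lem:hyperplanes}, $\kappa(\eta)\geq3/2-O(1/q)$, so $d$ is odd and $d\geq3$. All but $O(q^{2d-3})$ points of $P(\eta)$ lie on only one of the hyperplanes and differ from all the $a_i$. By double counting, one such point $p$ satisfies
\[
|S(\eta_p)|\leq\frac{\nu_d\,[d]}{(3/2-O(1/q))q^{2d-2}}\leq\big(4/3+O(1/q)\big)\nu_{d-1}.
\]
Let $\pi_i$ be the hyperplane that contains $p$. Then $\eta_p$ is an affine $(d-1)$-trade in the space $\pi_i/p$ of dimension $2(d-1)$. Let $\zeta$ be its dual. Since $d-1$ is even, \eqref{eq:nu} and \eqref{eq:count} give $\kappa(\zeta)\leq4/3+O(1/q)$. On the other hand, every member of $\eta_p$ contains one of at most four fixed points, so at most four hyperplanes cover $P(\zeta)$. This contradicts Lemma~\ref{lem:hyperplanes}.

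None of the conditions imposed on $q$ depends on $d$, so the induction is complete.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a finite ring with identity, and let $A$ be a finite $R$-module with a noncyclic socle. For a positive integer $n$ the following are equivalent.
\begin{itemize}
\item[(1)] $n\geq n(A)=\min\{n(r_i,q_i)\mid s_i>r_i\}$.
\item[(2)] Some code of length $n$ has an $\swc_{\{1\}}$-isometry that does not extend to an $\Aut_R(A)$-monomial map.
\item[(3)] The extension property fails at length $n$ for $\swc_G$, for every $G\leq\Aut_R(A)$.
\item[(4)] The extension property fails at length $n$ for every weight $\omega$.
\end{itemize}
For all $k\geq1$ and $q\geq q_0$, the number $n(k,q)$ is given by \eqref{eq:formula}. For every prime power $q$,
\[
\prod_{i=1}^k(1+q^i)\leq n(k,q)\leq\begin{cases}\frac12\nu_{k+1},&q\geq3,\\[2pt]\frac59\nu_{k+1},&q=2.\end{cases}
\]
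\end{theorem}
\begin{proof}
Proposition~\ref{prop:criterion}(a) shows that (1) implies (2). An $\swc_{\{1\}}$-isometry preserves every composition and every weight, so (2) implies (3) and (4).

Conversely, take a weight $\omega$ with $\omega(0)=0$ whose other values are linearly independent over $\mathbb{Q}$. Its symmetry group is trivial, and it is preserved exactly by the $\swc_{\{1\}}$-isometries. So each of (3) and (4) implies failure for $\swc_{\{1\}}$, and Proposition~\ref{prop:criterion}(b) gives (1).

The upper bounds come from Proposition~\ref{prop:upper}. Together with $2n(k,q)\geq N_{k+1}$ and Theorem~\ref{thm:support}, they give \eqref{eq:formula}. The general lower bound is the one known from \cite{cho,dyshko-geom}. It also follows from Lemma~\ref{lem:secants}(a), which gives $N_d\geq(1+q^{d-1})N_{d-1}$ by double counting.
\end{proof}

For $d\leq m$, the \emph{bilinear forms graph} has the vertex set $\Hom(\Fq^d,\Fq^m)$, with two maps adjacent when their difference has rank one. Its diameter is $d$.

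\begin{corollary}\label{cor:bil}
Let $q\geq q_0$ and $1\leq d\leq m$. The minimum size of the support of an eigenfunction for the least eigenvalue of the bilinear forms graph is $\nu_d$.
\end{corollary}
\begin{proof}
Let $J$ be the incidence matrix between maps defined on hyperplanes of $\Fq^d$ and their extensions to $\Fq^d$. The adjacency matrix is $J^{\mathsf T}J-[d]I$, and the nonzero elements of $\Ker J$ are the affine $d$-trades with complement $\Fq^m$. They exist by Proposition~\ref{prop:upper}, so they are the eigenfunctions for the least eigenvalue $-[d]$. Now apply Theorem~\ref{thm:support} and Lemma~\ref{lem:basic}(d).
\end{proof}

\begin{remark}\label{rem:small}
Formula \eqref{eq:formula} does not hold for all fields. For $q=2$, the join of two copies of the $3$-trade with $40$ members gives
\[
n(5,2)\leq\tfrac12\cdot2^9\cdot40^2=409600<442368=\tfrac12\nu_6.
\]
The constant $q_0$ can be computed from the proof, but it is very large. For the finitely many $q<q_0$ and $k\geq2$ we have only the bounds of Theorem~\ref{thm:main}, and we do not know whether \eqref{eq:formula} holds for all $q\geq3$.
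\end{remark}

\begin{remark}
The length $n(A)$ is the exact threshold for the trivial group and for weights with rationally independent values. It is therefore the best bound that holds for all groups, or for all weights. For a particular nontrivial group the extension property can fail earlier, even at length $1$, see \cite{dyshko-vs}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{assem} A. Assem, \emph{On symmetrized weight compositions}, arXiv:1412.6083.

\bibitem{bkkl} M. Braun, M. Kiermaier, A. Kohnert and R. Laue, \emph{Large sets of subspace designs}, J. Combin. Theory Ser. A 147 (2017), 155--185.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{cafure} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.

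\bibitem{cho} S. Cho, \emph{On the support size of null designs of finite ranked posets}, Combinatorica 19 (1999), 589--595.

\bibitem{dyshko-geom} S. Dyshko, \emph{Geometric approach to the MacWilliams Extension Theorem for codes over modules}, arXiv:1507.05212.

\bibitem{dyshko} S. Dyshko, \emph{When the extension property does not hold}, arXiv:1512.05486.

\bibitem{dyshko-vs} S. Dyshko, \emph{When the extension property does not hold for vector space alphabets}, arXiv:1512.06065.

\bibitem{emw} N. ElGarem, N. Megahed and J. A. Wood, \emph{The extension theorem with respect to symmetrized weight compositions}, in: Coding Theory and Applications, Springer, 2015, 177--183.

\bibitem{goldberg} D. Y. Goldberg, \emph{A generalized weight for linear codes and a Witt--MacWilliams theorem}, J. Combin. Theory Ser. A 29 (1980), 363--367.

\bibitem{guth-katz} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.

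\bibitem{james} G. D. James, \emph{Representations of General Linear Groups}, London Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.

\bibitem{kmp} D. Krotov, I. Mogilnykh and V. Potapov, \emph{To the theory of $q$-ary Steiner and other-type trades}, Discrete Math. 339 (2016), 1150--1157.

\bibitem{lidl} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{macwilliams} F. J. MacWilliams, \emph{Combinatorial problems of elementary abelian groups}, Ph.D. thesis, Radcliffe College, 1962.

\bibitem{raz-safra} R. Raz and S. Safra, \emph{A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP}, Proc. 29th ACM STOC, 1997, 475--484.

\bibitem{sotnikova} E. V. Sotnikova, \emph{Minimum supports of eigenfunctions in bilinear forms graphs}, Sib. \`Elektron. Mat. Izv. 16 (2019), 501--515.

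\bibitem{survey} E. Sotnikova and A. Valyuzhenich, \emph{Minimum supports of eigenfunctions of graphs: a survey}, arXiv:2102.11142.

\bibitem{taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem{wolff} T. Wolff, \emph{Recent work connected with the Kakeya problem}, in: Prospects in Mathematics, Amer. Math. Soc., 1999, 129--162.

\bibitem{wood} J. A. Wood, \emph{Foundations of linear codes defined over finite modules: the extension theorem and the MacWilliams identities}, in: Codes over Rings, World Scientific, 2009, 124--190.

\end{thebibliography}

\end{document}
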